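\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Wone}{\#\mathrm{W}[1]}
\newcommand{\Forest}{\textup{\#\textsc{Forest}}}
\newcommand{\Conn}{\textup{\#\textsc{Conn}}}
\newcommand{\Match}{\textup{\#\textsc{Match}}}
\newcommand{\Taylor}{\textup{\textsc{Taylor}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cp}{\operatorname{cp}}
\newcommand{\mono}{\operatorname{mono}}
\newcommand{\cF}{\mathcal{F}}

\title{Spanning Forests with Few Components:\\ A Parameterised Trichotomy for the Planar Tutte Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
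Kirchhoff's theorem counts the spanning trees of a graph in polynomial time. In 1981, Liu and Chow extended it to spanning forests with $k$ components, with a formula that takes time $n^{O(k)}$ to evaluate. We show that the exponent has to grow with $k$, unless $\mathrm{FPT}=\Wone$: the problem is $\Wone$-complete even on planar graphs, and indeed on induced subgraphs of the square lattice of maximum degree three. On these graphs it is equivalent to counting $k$-matchings in arbitrary graphs, under reductions that increase $k$ by at most a constant factor. The same holds for counting connected spanning subgraphs with $n-1+k$ edges. In contrast, forests with $k$ \emph{edges} can be counted in planar graphs in fixed-parameter time.

The numbers above are Taylor coefficients of the Tutte polynomial at $(1,1)$. We go on to classify, for every algebraic point $(a,b)$, the complexity of the $k$-th Taylor coefficient of the planar Tutte polynomial along the curve $(x-1)(y-1)=q$ through $(a,b)$. The problem is solvable in polynomial time for $q\in\{1,2\}$. At the four isolated tractable points of Vertigan's dichotomy it is solvable in time $n^{O(k)}$ but $\Wone$-hard. Everywhere else it is $\#\mathrm P$-hard already for $k=0$.
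\end{abstract}

\section{Introduction}
The matrix-tree theorem is one of the oldest efficient counting algorithms, and small changes to the problem it solves lead to intractability. For instance, counting all spanning forests of a graph is $\#\mathrm P$-hard~\cite{JVW}, even if the graph is planar~\cite{Vertigan}. Between the two problems lies a natural scale, given by the number of components of the forest. In this work we determine the parameterised complexity of counting along this scale, and along the corresponding scales at the other tractable points of the planar Tutte polynomial.

\subsection{Parameterising Forests by the Number of Components}
For a graph $G$ on $n$ vertices, let $F_k(G)$ be the number of spanning forests with exactly $k$ components. If $G$ is connected, let $C_k(G)$ be the number of connected spanning subgraphs with $n-1+k$ edges. Both $F_1(G)$ and $C_0(G)$ count spanning trees. The $C_k(G)$ are the coefficients of the all-terminal reliability polynomial.

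\begin{definition}
Given $G$ and $k$, the problem $\Forest$ asks for $F_k(G)$, the problem $\Conn$ asks for $C_k(G)$, and the problem $\Match$ asks for the number of matchings of $G$ with $k$ edges. The parameter is $k$ in each case.
\end{definition}

Write $c(A)$ for the number of components of $(V,A)$. The Tutte polynomial of a multigraph $G=(V,E)$ is
\[
T(G;x,y)=\sum_{A\subseteq E}(x-1)^{c(A)-c(E)}(y-1)^{c(A)+|A|-|V|}.
\]
For connected $G$ we have $T(G;1+h,1)=\sum_k F_{k+1}(G)h^k$ and $T(G;1,1+h)=\sum_kC_k(G)h^k$. The first expansion is a member of the following family.

\begin{definition}
Let $a,b$ be algebraic numbers and $q=(a-1)(b-1)$. Parametrise the curve $(x-1)(y-1)=q$ near $(a,b)$ by
\[
\gamma(h)=\Big(1+\frac{q}{b+h-1},\,b+h\Big)\ \text{ if } b\ne1,\qquad \gamma(h)=(a+h,1)\ \text{ if }b=1.
\]
The problem $\Taylor(a,b)$ receives a planar multigraph $G$ and an integer $k\geq 0$ in unary, and asks for the coefficient of $h^k$ in $T(G;\gamma(h))$. The parameter is $k$.
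\end{definition}

\subsection{Existing Results for Forests and the Planar Tutte Polynomial}
Liu and Chow~\cite{LC81} expressed $F_k(G)$ as a signed sum of $n^{O(k)}$ minors of the Laplacian. By duality this also gives $C_k(G)$ for planar graphs~\cite{LC83}. Myrvold~\cite{Myrvold} simplified the proof and sped up the evaluation with Jacobi's identity, but the exponent remained linear in $k$. To our knowledge, it has remained open whether either problem is fixed-parameter tractable (FPT), that is, solvable in time $f(k)\cdot n^{O(1)}$.

Two neighbouring problems are tractable. \emph{Rooted} forests with $k$ components are counted by a coefficient of the characteristic polynomial of the Laplacian. Forests with $k$ \emph{edges} can be counted in planar graphs in FPT time (see~\cite{BR}).

The case $k=0$ of $\Taylor(a,b)$ is settled by the planar version of the dichotomy of Jaeger, Vertigan and Welsh~\cite{JVW}. Put $\zeta=e^{2\pi i/3}$, and call the points $(1,1)$, $(-1,-1)$, $(\zeta,\zeta^2)$ and $(\zeta^2,\zeta)$ \emph{special}.

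\begin{theorem}[Vertigan~\cite{Vertigan}]\label{thm:vertigan}
Let $a,b$ be algebraic. Evaluating $T(G;a,b)$ on planar multigraphs takes polynomial time if $(a-1)(b-1)\in\{1,2\}$ or $(a,b)$ is special. It is $\#\mathrm P$-hard otherwise.
\end{theorem}

\subsection{Further Related Work}
The closest hardness result is due to Brand and Roth~\cite{BR}, who proved that counting forests with $k$ edges is $\Wone$-hard on general graphs. They add an apex to an instance of $\Match$ and recover a polynomial in the apex weight from its lowest $k+1$ coefficients. Using the highest coefficients instead, their argument can be adapted to $\Forest$ on general graphs. It does not apply to planar graphs, as every query contains the original instance as a subgraph.

Curticapean~\cite{Cur16} showed that counting matchings with $k$ unmatched vertices is $\Wone$-hard on planar graphs. Our first theorem is the counterpart of this result for the matrix-tree theorem. For \emph{approximate} counting the picture is different: $F_k(G)$ has a fully polynomial randomised approximation scheme~\cite{ALOV}.

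\subsection{Our Contributions}
A \emph{grid graph} is a finite induced subgraph of the square lattice $\mathbb Z^2$. A graph is \emph{subcubic} if its maximum degree is at most three. We call an FPT Turing reduction \emph{parameter-linear} if all its queries have parameter $O(k)$.

\begin{theorem}[Hardness of Forests with Few Components]\label{thm:main}
The problems $\Forest$ and $\Conn$ are $\Wone$-hard on connected subcubic grid graphs. More precisely, the $k$-matchings of an arbitrary graph can be counted in polynomial time with an oracle for $F_1,\dots,F_{k+1}$ on such graphs, and also with an oracle for $C_k$ on such graphs.
\end{theorem}

There is a converse. The exponent of the planar problems is thus tied to that of counting matchings in general graphs.

\begin{theorem}[Upper Bound and Equivalence]\label{thm:equiv}
$\Forest$ on all graphs, and $\Conn$ on planar graphs, can be solved in time $f(k)\cdot n^{k/3+o(k)}$ for a computable function $f$. These two problems, their restrictions to connected subcubic grid graphs, and $\Match$ are pairwise equivalent under parameter-linear reductions. In particular, all of them are $\Wone$-complete.
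\end{theorem}

We state no bounds under the Exponential Time Hypothesis, in view of the subexponential algorithms for 3-SAT announced in October 2026~\cite{Ant,OAI}. Theorem~\ref{thm:equiv} is unconditional, and it transfers upper and lower bounds for $\Match$ alike.

Our third theorem shows that all special points behave like $(1,1)$. Its new content is the hardness in the second item.

\begin{theorem}[Parameterised Trichotomy]\label{thm:tri}
Let $a,b$ be algebraic numbers.
\begin{enumerate}
\item If $(a-1)(b-1)\in\{1,2\}$, then $\Taylor(a,b)$ is solvable in polynomial time.
\item If $(a,b)$ is special, then $\Taylor(a,b)$ is solvable in time $|G|^{O(k+1)}$ and is $\Wone$-hard.
\item Otherwise, $\Taylor(a,b)$ is $\#\mathrm P$-hard already for $k=0$.
\end{enumerate}
\end{theorem}

We record two consequences of Theorem~\ref{thm:main}.

\begin{corollary}
Let $\mathcal G$ be a graph class closed under topological minors. On $\mathcal G$, the problems $\Forest$ and $\Conn$ are solvable in polynomial time if $\mathcal G$ has bounded treewidth, and are $\Wone$-hard otherwise.
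\end{corollary}
\begin{proof}
For bounded treewidth the whole Tutte polynomial is computable in polynomial time~\cite{Noble}. Otherwise, every planar graph is a minor of a member of $\mathcal G$~\cite{RS}. Subcubic minors are topological minors, so $\mathcal G$ contains all subcubic planar graphs.
\end{proof}

The mean number of grains in a uniformly random recurrent sandpile on a planar graph has an explicit formula, which comes from the two-component case of the formula of Liu and Chow~\cite{KW}. Higher moments are hard.

\begin{corollary}
Given a connected subcubic grid graph with a sink and an integer $k$, it is $\Wone$-hard to compute the $k$-th moment of the number of grains in a uniformly random recurrent sandpile.
\end{corollary}
\begin{proof}
By~\cite{Merino}, $T(G;1,y)=\sum_\eta y^{\ell(\eta)}$, where $\eta$ ranges over recurrent sandpiles and $\ell(\eta)$ is the number of grains minus $|E|-\deg(\mathrm{sink})$. Hence $C_k(G)=F_1(G)\cdot\mathbb E\binom{\ell}{k}$, which can be computed from the first $k$ moments.
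\end{proof}

\subsection{Our Techniques}
\paragraph{Gadgets that vanish at the base point.}
With signed edge weights, the classical star-mesh transformation removes a crossing while preserving the weighted number of spanning trees. It does not preserve the number of forests, because an extra component may fall inside the crossing gadget. We overcome this with a second gadget, which has no effect on spanning trees but can identify three vertices at the price of one extra component. We then extract a coefficient in which these gadgets use up \emph{all} extra components. None is left for the crossings, and so the crossing gadgets are exact.

\paragraph{Cumulants and regular patterns.}
At the other special points we use a principle from the work on parameterised holants by Aivasiliotis, G\"obel, Roth and Schmitt~\cite{AGRS} and Aivasiliotis, G\"obel and Roth~\cite{AGR}: a non-zero cumulant of order $d$ (a ``fingerprint'') makes $d$-regular patterns survive in the homomorphism basis~\cite{CDM}. We need a version of order four with operator-valued weights, which we prove directly. The vertex splittings in that proof are special cases of the fractures of Roth, Schmitt and Wellnitz~\cite{RSW}.

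\subsection{Conclusion and Future Work}
Assuming $\mathrm{FPT}\neq\Wone$, none of the isolated tractable points of the planar Tutte polynomial has a fixed-parameter tractable expansion along its curve. Our grid graphs have many holes, and we do not know whether $\Forest$ remains hard on simply connected regions of the lattice. We have also not classified the expansions on non-planar graphs, where further isolated points are tractable.

\section{Technical Overview}
Let $X$ be an instance of $\Match$, and consider the star with centre $r$ and leaves $V(X)$. A set $S\subseteq E(X)$ is a matching exactly if the triples $\{r,u,v\}$ with $uv\in S$ form an acyclic hypergraph. In that case, the edges of the star complete it to a spanning hypertree in exactly one way. Section~\ref{sec:networks} realises this count by a planar graph with five different edge weights. Each triple is represented by a weighted $K_4$, which is connected to $r$, $u$ and $v$ by paths of total resistance zero. Section~\ref{sec:grid} removes the weights by subdividing edges and interpolating, and draws the result in the lattice.

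Section~\ref{sec:upper} writes the formula of Liu and Chow as a linear combination of weighted homomorphism counts from subcubic patterns. This gives Theorem~\ref{thm:equiv}.

Section~\ref{sec:potts} treats the remaining special points, which belong to the Potts models with three and four states. Here six parallel edges form a gadget that vanishes at the base point. For three states we reuse the crossing gadget modulo $3$. For four states we route connections by swaps in the Temperley--Lieb algebra.

\section{Preliminaries}
Graphs are simple, while multigraphs may have loops and parallel edges. We write $[k]=\{1,\dots,k\}$, and $[P]\in\{0,1\}$ for the truth value of a statement $P$. Hardness and completeness for $\Wone$ refer to FPT Turing reductions~\cite{FG}.

\subsection{Networks}
A \emph{network} $N$ is a multigraph with edge weights $w_e$, which may be negative or involve indeterminates. We put
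\[
\cF(N;\lambda)=\sum_{A\subseteq E(N)\text{ acyclic}}\lambda^{c(A)-1}\prod_{e\in A}w_e=\sum_{k\ge0}F_{k+1}(N)\lambda^k,\qquad \tau(N)=F_1(N).
\]
For connected $N$, let $C_k(N)=\sum_A\prod_{e\notin A}w_e$, where $A$ ranges over the connected spanning edge sets of size $|V(N)|-1+k$. Note that this product is over the \emph{omitted} edges. Let $N$ be connected and plane, and let $N^*$ be its dual with the same weights. A set $A$ is a forest with $k+1$ components if and only if the dual of its complement is connected, spanning and of size $|V(N^*)|-1+k$. Hence
\begin{equation}\label{eq:dual}
F_{k+1}(N)=C_k(N^*).
\end{equation}

The following standard fact is obtained by taking a Schur complement in the weighted matrix-tree theorem.

\begin{fact}[Star-mesh transformation]\label{fact:star}
Let the edges at a loopless vertex $z$ of $N$ be $zv_1,\dots,zv_d$, with rational weights $x_1,\dots,x_d$ of sum $s\neq0$. Delete $z$ and, for all $i<j$, add an edge $v_iv_j$ of weight $x_ix_j/s$. The resulting network $N'$ satisfies $\tau(N)=s\cdot\tau(N')$.
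\end{fact}

\subsection{Parameterised Counting Problems}
Let $H$ be a graph. An \emph{$H$-coloured graph} $X$ has its vertices partitioned into classes $X_v$ for $v\in V(H)$, and has edges only between classes $X_u,X_v$ with $uv\in E(H)$. We write $\cp(H,X)$ for the number of tuples $(x_v)\in\prod_vX_v$ with $x_ux_v\in E(X)$ for all $uv\in E(H)$.

\begin{fact}\label{fact:hard}\leavevmode
\begin{enumerate}
\item $\Match$ is $\Wone$-complete~\cite{Cur13}.
\item For every recursively enumerable class $\mathcal H$ of unbounded treewidth, computing $\cp(H,X)$ for $H\in\mathcal H$ is $\Wone$-hard with parameter $|H|$~\cite{DJ,CM}.
\item If $H$ has $k$ edges and no isolated vertices, then $\cp(H,X)$ can be computed in time $f(k)\cdot|X|^{O(1)}$ with an oracle for counting $k$-matchings~\cite{CDM}.
\end{enumerate}
\end{fact}

For the third item, note that $H$ is a quotient of the $k$-matching, so the complexity monotonicity of~\cite{CDM} yields homomorphism counts from $H$. Inclusion-exclusion then counts the homomorphisms to $X$ that meet every class, and there are $|\mathrm{Aut}(H)|\cdot\cp(H,X)$ of those.

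\section{$\Wone$-Hardness for Planar Networks}\label{sec:networks}
The goal of this section is the following weighted form of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:weighted}
Given a graph $X$ with $m$ edges and an integer $1\le k\le m$, one can construct in polynomial time a non-zero integer $\Gamma$ and a connected plane network $N$ with weights in $\{1,-1,4,y,-3y\}$, where $y$ is an indeterminate, with the following property. The coefficient of $y^{m+k}$ in $F_{k+1}(N)$ is $\Gamma$ times the number of $k$-matchings of $X$.
\end{theorem}

\subsection{A Gadget that Vanishes on Spanning Trees}
The \emph{triple gadget} is a $K_4$ consisting of three terminals and a centre. The three edges between terminals have weight $y$, and the three spokes at the centre have weight $-3y$.

\begin{lemma}\label{lem:triple}
Let $M$ be a network with rational weights, and let $T_1,\dots,T_m$ be pairwise disjoint triples of its vertices. Obtain $N$ by attaching a triple gadget to each $T_i$. For $S\subseteq[m]$, obtain $M/S$ from $M$ by identifying the three vertices of $T_i$ for each $i\in S$. Then the coefficient of $y^{m+k}$ in $F_{k+1}(N)$ is
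\[
3^k(-9)^{m-k}\sum_{|S|=k}\tau(M/S).
\]
\end{lemma}
\begin{proof}
For a partition $\pi$ of the terminals, let $D_\pi$ be the total weight of the acyclic edge sets of the gadget that connect the terminals according to $\pi$. We include a factor $\lambda$ if the centre is isolated. Put $x=-3y$. A centre with at most one spoke contributes $\lambda+3x$ and connects no terminals. Distinguishing by the number of spokes, we get
\[
D_\pi=\begin{cases}
\lambda+3x=\lambda-9y&\text{if $\pi$ has three blocks},\\
y(\lambda+3x)+x^2=\lambda y&\text{if $\pi$ has two blocks},\\
3y^2(\lambda+3x)+6yx^2+x^3=3\lambda y^2&\text{if $\pi$ has one block}.
\end{cases}
\]
Fix acyclic edge sets in the gadgets, inducing partitions $\boldsymbol\pi=(\pi_1,\dots,\pi_m)$. Let $M/\boldsymbol\pi$ arise by identifying the vertices within each block. A set $A\subseteq E(M)$ completes the fixed sets to a forest of $N$ if and only if $A$ is acyclic in $M/\boldsymbol\pi$. The components of this forest correspond to those of $A$ in $M/\boldsymbol\pi$ and to the isolated centres. Therefore
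\[
\cF(N;\lambda)=\sum_{\boldsymbol\pi}\cF(M/\boldsymbol\pi;\lambda)\prod_{i=1}^mD_{\pi_i}.
\]
Define the \emph{excess} of a monomial $\lambda^iy^j$ as $j-i$. We seek the coefficient of $\lambda^ky^{m+k}$, which has excess $m$. Among the terms of the $D_\pi$, only $-9y$ and $3\lambda y^2$ have excess $1$, and the others have smaller excess. The constant term of $\cF(M/\boldsymbol\pi;\lambda)$ has excess $0$, and its other terms have negative excess. So each gadget must contribute $-9y$ or $3\lambda y^2$, and $M/\boldsymbol\pi$ must contribute $\tau(M/\boldsymbol\pi)$. By the degree in $\lambda$, the set $S$ of gadgets contributing $3\lambda y^2$ has size $k$, and then $M/\boldsymbol\pi=M/S$.
\end{proof}

\subsection{Wires and Crossings}\label{sec:planarise}
Let $B$ be a graph drawn in the plane such that edges are simple curves, and any common interior point of edges is a transversal crossing of exactly two of them. Such a drawing with polynomially many crossings can be found in polynomial time. Suppose that some edges, including all crossed ones, are declared to be \emph{wires} or \emph{resistors}. The \emph{planarisation} of $B$ is constructed in two steps.
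\begin{itemize}
\item[(P1)] Replace each wire with $j\ge 0$ crossings by a path of $2j+2$ edges with weights $-1,1,\dots,-1,1$. Do the same for each resistor, and append one more edge of weight $1$. Place the new vertices so that the edges numbered $2,4,\dots,2j$ carry one crossing each.
\item[(P2)] The crossed edges now have weight $1$ and are pairwise vertex-disjoint. For each crossing pair $v_1v_3$, $v_2v_4$, delete both edges and add a \emph{wheel}. It has a new hub joined to $v_1,\dots,v_4$ by spokes of weight $4$, and a rim $v_1v_2,v_2v_3,v_3v_4,v_4v_1$ of edges of weight $-1$.
\end{itemize}
The result is plane: put each hub at its crossing and draw the rim edges alongside the spokes.

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Let $B$ have vertex set $\{r\}\cup V(X)\cup E(X)$. It has a resistor $rv$ for each $v\in V(X)$, and three wires $er$, $eu$, $ev$ for each $e=uv\in E(X)$. Take the planarisation of $B$, and split each vertex $e\in E(X)$ into three leaves, one for each incident edge. Call these leaves $T_e$, and call the resulting network $M$. Obtain $N$ by attaching a triple gadget to each $T_e$. The gadget can be drawn in a small disc around the former position of $e$, so $N$ is plane and connected.

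Let $S\subseteq E(X)$. We compute $\tau(M/S)$. Applying Fact~\ref{fact:star} to a hub yields a factor $16$ and an edge of weight $1$ on each of the six pairs of rim vertices. The weights of parallel edges add up, so four of these edges cancel the rim and the other two restore the crossing pair. Hence $\tau(M/S)=16^{\nu}\tau(M_0/S)$, where $\nu$ is the number of crossings and $M_0$ is defined like $M$ but without (P2).

The network $M_0/S$ is a subdivision of the graph $B_S$ obtained from $B$ by splitting each $e\notin S$ into three leaves. A spanning tree of the subdivision is given by a spanning tree $R$ of $B_S$, together with one omitted edge on the path of each $g\notin R$. Let $\varepsilon=\pm1$ be the product of all weights of $M_0$, and let $\rho_g$ be the sum of the reciprocal weights along the path of $g$. Then
\[
\tau(M_0/S)=\varepsilon\sum_{R}\prod_{g\notin R}\rho_g .
\]
We have $\rho_g=0$ for wires and $\rho_g=1$ for resistors. So the sum counts the spanning trees of $B_S$ that contain all wires.

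If distinct $e,e'\in S$ share an endpoint $v$, then $r,e,v,e'$ is a cycle of wires, and there is no such tree. If $S$ is a matching, then the wires form a forest. One of its components contains $r$ and all vertices covered by $S$, and there is one further component for each uncovered $v\in V(X)$. The only way to complete this forest is to add the resistor $rv$ for each uncovered $v$. Thus
\[
\tau(M/S)=\varepsilon\,16^{\nu}\,[S\text{ is a matching}].
\]
Lemma~\ref{lem:triple} now proves the theorem with $\Gamma=\varepsilon\,16^\nu\,3^k(-9)^{m-k}$.
\end{proof}

\section{From Planar Networks to Grid Graphs}\label{sec:grid}
We first show that suitable subdivisions of subcubic planar graphs are grid graphs. Adjusting path lengths by detours is a standard device in hardness proofs for lattices.

\begin{lemma}\label{lem:grid}
Given a connected subcubic planar graph $G$ with $m\ge1$ edges, one can compute in polynomial time an even integer $2\le L\le (m+1)^{O(1)}$ with the following property. If each edge $e$ is replaced by a path of any length $t_e\in\{L,L+2,\dots,L+2m\}$, then the resulting graph is isomorphic to a grid graph, which can be computed in polynomial time.
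\end{lemma}
\begin{proof}
In polynomial time, $G$ can be drawn with its vertices on lattice points and its edges as internally disjoint lattice paths~\cite{Valiant}. Let $D$ be the maximum length of these paths. Scale the drawing by $K=32(D+m)$ and put $L=KD$. The scaled drawing is an induced subgraph of the lattice. The path of $e$ has to be lengthened by an even amount between $0$ and $KD+2m$.

Choose one scaled unit segment of this path. After a translation and possibly an exchange of coordinates, it runs from $(0,0)$ to $(K,0)$. A \emph{tooth} at $x$ of height $h\ge0$ replaces the subpath from $(x,0)$ to $(x+2,0)$ by the path through the corners $(x,h)$ and $(x+2,h)$. It adds $2h$ to the length. Place teeth of heights at most $K/4$ at $x=3K/8+4i$ for $0\le i<K/16$. They can add any even amount up to $K^2/32\geq KD+2m$.

The vertical sides of the teeth are at distance at least $2$ from each other, so the modified segment is an induced path. All its teeth lie in $[3K/8,5K/8]\times[0,K/4]$. This box is at distance at least $K/8\geq 2$ from all other scaled segments and from their boxes. Hence the whole drawing remains induced.
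\end{proof}

\begin{lemma}\label{lem:unweight}
Fix $d$. Let $N$ be a connected plane network, each of whose weights is one of the indeterminates $w_1,\dots,w_d$. The polynomial $F_{k+1}(N)$ can be computed in time polynomial in $|N|+k$ with an oracle for $F_1,\dots,F_{k+1}$ on connected subcubic grid graphs. The same holds for $C_k(N)$ with an oracle for $C_k$.
\end{lemma}
\begin{proof}
We may assume that $N$ has an edge. Replace each vertex of degree $\delta$ by a path on $2\delta-1$ vertices, and attach the incident edge ends, in their cyclic order, to the odd positions. Let $R$ be the set of new edges, and give them a new weight $w_0$. The resulting network $N'$ is simple, connected, subcubic and planar. The set $R$ is acyclic, and contracting it gives $N$. So $F_{k+1}(N)$ is the coefficient of $w_0^{|R|}$ in $F_{k+1}(N')$, and $C_k(N)$ is obtained from $C_k(N')$ by setting $w_0=0$.

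Let $N'$ have $m$ edges, of which $m_i$ have weight $w_i$. Take $L$ from Lemma~\ref{lem:grid}, and put $U=\{L,L+2,\dots,L+2m\}$. For $\mathbf t\in U^{d+1}$, let $G_{\mathbf t}$ be the unweighted graph in which every edge of weight $w_i$ is replaced by a path of length $t_i$. These are polynomially many connected subcubic grid graphs of polynomial size.

A connected spanning subgraph of $G_{\mathbf t}$ omits at most one edge of each path. Hence $C_k(G_{\mathbf t})$ is the value of $C_k(N')$ at $w_i=t_i$. This polynomial has degree at most $m$ in each variable and $|U|=m+1$, so we can interpolate it.

A forest of $G_{\mathbf t}$ either contains a given path of length $t$, or omits $j\ge1$ of its edges. The latter creates $j-1$ components in the interior of the path. With $p_t=\sum_{j\ge1}\binom tj\lambda^{j-1}$, we get
\[
\cF(G_{\mathbf t};\lambda)=\prod_{i=0}^dp_{t_i}^{m_i}\cdot\cF(N';\lambda)\big|_{w_i=1/p_{t_i}}.
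\]
We read this identity in the ring $\mathbb Q[\lambda]/(\lambda^{k+1})$, where the oracle provides the left-hand side. Each $p_t$ has constant term $t$, so it is a unit. For $t\neq t'$, the difference $1/p_t-1/p_{t'}$ has non-zero constant term, so it is a unit as well. Lagrange interpolation in each of the $d+1$ variables is therefore valid in this ring, and all numbers involved have polynomially many bits. It yields $\cF(N';\lambda)$ modulo $\lambda^{k+1}$, and thus $F_{k+1}(N')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(X,k)$ be an instance of $\Match$; the cases $k=0$ and $k>|E(X)|$ are trivial. Construct $N$ by Theorem~\ref{thm:weighted} and replace its five weights by indeterminates. Lemma~\ref{lem:unweight} computes $F_{k+1}(N)$ from the forest oracle. Applied to $N^*$, it computes the same polynomial from the oracle for $C_k$, by~\eqref{eq:dual}. Substitute the original weights, extract the coefficient of $y^{|E(X)|+k}$ and divide by $\Gamma$. Hardness follows from Fact~\ref{fact:hard}(1).
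\end{proof}

\section{Forests as Linear Combinations of Homomorphism Counts}\label{sec:upper}
Let $G$ be a connected loopless multigraph with adjacency matrix $A$. Fix a vertex $r$ and put $V'=V(G)\setminus\{r\}$. Let $\Lambda$ be the principal submatrix of the Laplacian indexed by $V'$, and let $g=\Lambda^{-1}$. The following is the formula of Liu and Chow. We include Myrvold's short argument.

\begin{lemma}[\cite{LC81,Myrvold}]\label{lem:LC}
\[
F_{k+1}(G)=\tau(G)\sum_{s+t=k}\frac{(-1)^t}{s!\,t!\,2^t}\sum_{x\in (V')^{s+2t}}\det\big(g(x_i,x_j)\big)_{i,j\in[s+2t]}\prod_{i=1}^tA(x_{2i-1},x_{2i}).
\]
\end{lemma}
\begin{proof}
A tree has one more vertex than it has edges. So $F_{k+1}(G)$ is the signed number of forests with $k+1$ components in which each tree avoiding $r$ has either a marked vertex (sign $+$) or a marked edge (sign $-$). Fix $s$ marked vertices and $t$ marked edges, all pairwise disjoint, and let $W$ be the set of the $s+2t$ vertices involved. Deleting the marked edges is a bijection onto the spanning forests with exactly one vertex of $W\cup\{r\}$ in each tree. By the matrix-tree theorem and Jacobi's identity, their number is $\det\Lambda[V'\setminus W]=\tau(G)\det g[W]$. Each choice of marks corresponds to $s!\,t!\,2^t$ orderings. Tuples with a repeated vertex have determinant zero.
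\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Loops are irrelevant for forests, and $\sum_kF_k(G)\lambda^k$ is multiplicative over components. Together with~\eqref{eq:dual}, this reduces both problems to evaluating the formula of Lemma~\ref{lem:LC}.

The matrix $\tau(G)g$ has integer entries of polynomial bit length. Expand the determinants. The formula becomes a linear combination, with known coefficients and a number of terms bounded in $k$, of integers
\[
W(P)=\sum_{x\colon V(P)\to V'}\ \prod_{e=ij\in E(P)}Q_e(x_i,x_j),\qquad Q_e\in\{A,\tau(G)g\}.
\]
Here the multigraph $P$ is the union of a matching and the cycles of a permutation. It has at most $2k$ vertices, at most $3k$ edges, and maximum degree at most three. Subcubic graphs on $N$ vertices have pathwidth at most $N/6+o(N)$~\cite{FH}. Dynamic programming along an optimal path decomposition of $P$ thus gives the claimed running time.

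For the reduction to $\Match$, note that $W(P)$ has polynomially many bits. By Chinese remaindering it suffices to find $W(P)$ modulo polynomially many primes $p$ of polynomial magnitude. Reduce all matrix entries to $\{0,\dots,p-1\}$. Obtain a graph $P'$ from $P$ by subdividing every non-loop edge once and replacing every loop by a pendant edge. Define a $P'$-coloured graph $X$ as follows. For $i\in V(P)$, the class $X_i$ is a copy of $V'$. For a non-loop edge $e=ij$, and for all $x\in X_i$ and $x'\in X_j$, the class of its new vertex contains $Q_e(x,x')$ vertices adjacent to exactly $x$ and $x'$. For a loop $e$ at $i$ and all $x\in X_i$, it contains $Q_e(x,x)$ vertices adjacent to exactly $x$.

Then $\cp(P',X)\equiv W(P)\pmod p$. Since $P'$ has at most $6k$ edges and no isolated vertices, Fact~\ref{fact:hard}(3) gives a parameter-linear reduction to $\Match$. Theorem~\ref{thm:main} supplies the reductions in the other direction.
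\end{proof}

\section{A Complete Parameterised Classification of $\Taylor$}\label{sec:potts}
For a multigraph $G=(V,E)$ and $\sigma\colon V\to\mathbb Z_q$, let $\mono_G(\sigma)$ be the number of edges whose ends receive the same value. The Potts partition function satisfies the Fortuin--Kasteleyn identity
\begin{equation}\label{eq:FK}
Z_q(G;y):=\sum_\sigma y^{\mono_G(\sigma)}=q^{c(E)}(y-1)^{|V|-c(E)}\,T\Big(G;1+\frac q{y-1},y\Big).
\end{equation}
Until Section~\ref{sec:final}, let $(a,b)\ne(1,1)$ be special. Then either $q=3$ and $b\in\{\zeta,\zeta^2\}$, or $q=4$ and $b=-1$. In both cases $b^6=1$.

\subsection{Marked Edges}
\begin{lemma}\label{lem:marked}
Let $G$ be a multigraph, and let $E_1,\dots,E_k$ be sets of additional \emph{marked} edges such that $G+E_1+\dots+E_k$ is planar. With an oracle for $\Taylor(a,b)$, queried with parameters at most $k$, one can compute in FPT time the number
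\[
\langle G;E_1,\dots,E_k\rangle=\sum_\sigma b^{\mono_G(\sigma)}\prod_{i=1}^k\ \sum_{uv\in E_i}\Big([\sigma_u=\sigma_v]-\frac1q\Big).
\]
\end{lemma}
\begin{proof}
Put $m_i(\sigma)=\sum_{uv\in E_i}[\sigma_u=\sigma_v]$. After expanding the product, it suffices to compute $\sum_\sigma b^{\mono_G(\sigma)}\prod_{i\in J}m_i(\sigma)$ for each $J\subseteq[k]$. For $I\subseteq J$, let $G_I$ be $G$ together with six parallel copies of every edge of $E_i$, for each $i\in I$. This multigraph is planar. By~\eqref{eq:FK}, the oracle yields $Z_q(G_I;b(1+h))$ modulo $h^{k+1}$. Since $b^6=1$,
\[
\sum_{I\subseteq J}(-1)^{|J\setminus I|}Z_q(G_I;b(1+h))=\sum_\sigma\big(b(1+h)\big)^{\mono_G(\sigma)}\prod_{i\in J}\big((1+h)^{6m_i(\sigma)}-1\big).
\]
The coefficient of $h^{|J|}$ on the right is $6^{|J|}$ times the desired number.
\end{proof}

\subsection{Hardness from a Fourth Cumulant}
We define an algebra $\mathcal A_q$ with a trace normalised by $\tr 1=1$, elements $S^\alpha$ of trace zero, and an involution $\alpha\mapsto\bar\alpha$ on their labels.
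\begin{itemize}
\item $\mathcal A_3$ consists of the functions $\mathbb Z_3\to\mathbb C$, and $\tr$ is the average. For $\alpha=\pm1$, let $S^\alpha(\sigma)=\zeta^{\alpha\sigma}$ and $\bar\alpha=-\alpha$.
\item $\mathcal A_4$ consists of the complex $2\times2$ matrices. For $\alpha\in[3]$, let $S^\alpha$ be the three Pauli matrices and $\bar\alpha=\alpha$.
\end{itemize}
Let $Y$ be a graph whose edges are partitioned into colour classes $E_1,\dots,E_k$. In $\mathcal A_q^{\otimes V(Y)}$, write $S_x^\alpha$ for $S^\alpha$ in the factor $x$. With the product trace, put
\[
\Psi_q(Y)=\tr(O_1O_2\cdots O_k),\qquad O_i=\sum_{xx'\in E_i}\sum_\alpha S_x^\alpha S_{x'}^{\bar\alpha}.
\]

\begin{lemma}\label{lem:psi}
For $q\in\{3,4\}$, computing $\Psi_q(Y)$ is $\Wone$-hard with parameter $k$.
\end{lemma}
\begin{proof}
The $4$-regular graphs include the toroidal grids, so they have unbounded treewidth. By Fact~\ref{fact:hard}(2), it suffices to compute $\cp(H,X)$ for $4$-regular $H$. Number the edges of $H$ by $1,\dots,k$. This colours the edges of $X$, and orders the four edges at each vertex of $H$.

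A \emph{splitting} $\rho$ either leaves a vertex $v$ of $H$ whole, or assigns to it one of the three partitions of its four edges into two pairs. Let $|\rho|$ be the number of vertices that are not whole. Obtain $X^\rho$ as follows: for each such $v$, replace every $x\in X_v$ by two copies, each of which keeps the edges at $x$ coloured by one of the pairs. Define
\[
\kappa(\alpha_1,\dots,\alpha_4)=\tr(S^{\alpha_1}S^{\alpha_2}S^{\alpha_3}S^{\alpha_4})-\sum_{ij|i'j'}\tr(S^{\alpha_i}S^{\alpha_j})\tr(S^{\alpha_{i'}}S^{\alpha_{j'}}),
\]
where the sum is over the three pairings of $[4]$. We claim that
\begin{equation}\label{eq:split}
\sum_\rho(-1)^{|\rho|}\Psi_q(X^\rho)=\cp(H,X)\cdot\sum_{\boldsymbol\alpha}\prod_{v\in V(H)}\kappa(\boldsymbol\alpha_v).
\end{equation}
Here $\boldsymbol\alpha$ ranges over the labellings of the half-edges of $H$ in which the halves of each edge carry labels $\alpha,\bar\alpha$, and $\boldsymbol\alpha_v$ lists the labels at $v$ in order.

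Expand each $\Psi_q(X^\rho)$ as a sum over $\boldsymbol\alpha$ and over the choices of one edge of $X$ of each colour, and fix such a choice. The trace is a product with one factor for each $v\in V(H)$. Let $x_1,\dots,x_4\in X_v$ be the ends of the chosen edges, and let $\alpha_1,\dots,\alpha_4$ be their labels. Since each $S^\alpha$ has trace zero, the factor for the pairing $ij|i'j'$ is
\[
[x_i=x_j]\,[x_{i'}=x_{j'}]\,\tr(S^{\alpha_i}S^{\alpha_j})\tr(S^{\alpha_{i'}}S^{\alpha_{j'}}).
\]
Now consider the factor when $v$ is whole. If some vertex occurs exactly once among the $x_i$, it vanishes, and so do the three pairing factors. If two vertices occur twice each, it equals the factor of the corresponding pairing, and the other two vanish. If all $x_i$ agree, it is $\tr(S^{\alpha_1}\cdots S^{\alpha_4})$. So the signed sum of the four options at $v$ is $[x_1=x_2=x_3=x_4]\,\kappa(\boldsymbol\alpha_v)$. This proves~\eqref{eq:split}.

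It remains to show that the sum over $\boldsymbol\alpha$, which depends only on $H$, is non-zero. Let $q=3$. If exactly two of the four labels are $+1$, then the first term of $\kappa$ is $1$ and exactly two pairings contribute $1$. Otherwise all terms vanish. The sum is therefore $(-1)^{|V(H)|}$ times the number of Eulerian orientations of $H$, and this number is positive.

Let $q=4$, and write $\delta_{ij}=[\alpha_i=\alpha_j]$. The Pauli matrices satisfy $\tr(S^{\alpha_i}S^{\alpha_j})=\delta_{ij}$ and
\[
\tr(S^{\alpha_1}S^{\alpha_2}S^{\alpha_3}S^{\alpha_4})=\delta_{12}\delta_{34}-\delta_{13}\delta_{24}+\delta_{14}\delta_{23}.
\]
Hence $\kappa=-2\delta_{13}\delta_{24}$. The sum is $(-2)^{|V(H)|}$ times the size of a set of labellings that contains the constant ones.
\end{proof}

\subsection{Three States: Wires and Crossings Modulo $3$}
\begin{lemma}\label{lem:three}
If $q=3$, then computing $\Psi_3$ reduces to $\Taylor(a,b)$.
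\end{lemma}
\begin{proof}
Draw $Y$ as in Section~\ref{sec:planarise}. Subdivide every edge into three parts such that the middle part is uncrossed. The middle part becomes a marked edge of the same colour, and the outer parts become wires. Take the planarisation, and replace each unmarked edge of weight $w$ by $(w\bmod3)$ parallel edges. Let $G$ be the multigraph of unmarked edges, and let $E_1',\dots,E_k'$ be the sets of marked edges.

Put $\omega=b^{-1}$. For $\sigma,\sigma'\in\mathbb Z_3$ we have $[\sigma=\sigma']\equiv1-(\sigma-\sigma')^2\pmod3$. So an edge of weight $w$ contributes $\omega^{w(\sigma-\sigma')^2}$ to $b^{\mono_G}$, up to the constant factor $b^w$.

Consider a wheel with hub value $z$ and rim values $\sigma_1,\dots,\sigma_4$ of sum $s$. Modulo $3$,
\[
4\sum_i(\sigma_i-z)^2\equiv(z-s)^2+\sum_i\sigma_i^2-s^2\equiv(z-s)^2+\sum_{i<j}(\sigma_i-\sigma_j)^2.
\]
Summing over $z$ gives the factor $1+2\omega\neq0$ and the contributions of six edges of weight $1$. Four of them cancel the rim, and the other two restore the crossing pair. After doing this for all wheels, we may regard each wire as a path of consecutive pairs of edges with weights $-1,1$. Such a pair acts as an equality constraint:
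\[
\sum_{z\in\mathbb Z_3}\omega^{-(\sigma-z)^2+(z-\sigma')^2}=\omega^{\sigma'^2-\sigma^2}\sum_{z\in\mathbb Z_3}\omega^{2z(\sigma-\sigma')}=3\,[\sigma=\sigma'].
\]
Thus, up to a known non-zero factor, $\langle G;E'_1,\dots,E'_k\rangle$ equals
\[
\sum_{\sigma\colon V(Y)\to\mathbb Z_3}\ \prod_{i=1}^k\ \sum_{xx'\in E_i}\big([\sigma_x=\sigma_{x'}]-\tfrac13\big).
\]
As $[\sigma_x=\sigma_{x'}]-\frac13=\frac13\sum_\alpha S_x^\alpha S_{x'}^{\bar\alpha}$, this is $3^{|V(Y)|-k}\Psi_3(Y)$. Lemma~\ref{lem:marked} completes the proof.
\end{proof}

\subsection{Four States: Routing by Swaps}
The wheel does not simulate a crossing for $q=4$. We use instead the correspondence of Temperley and Lieb~\cite{TL}, in the following form.

\begin{fact}[Jones~\cite{Jones}]\label{fact:TL}
Let $U_1,\dots,U_{n-1}$ be matrices with $U_i^2=2U_i$, with $U_iU_{i\pm1}U_i=U_i$, and with $U_iU_j=U_jU_i$ for $|i-j|\geq2$. Suppose that the normalised trace satisfies $\tr(WU_i)=\frac12\tr(W)$ for every $i$ and every word $W$ in $U_1,\dots,U_{i-1}$. These conditions determine the trace of every word in $U_1,\dots,U_{n-1}$.
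\end{fact}

For $n=2s$ we use two families of such matrices.
\begin{itemize}
\item The \emph{spin family} acts on $(\mathbb C^2)^{\otimes n}$. It is given by $U_i=1-P_{i,i+1}$, where $P_{x,x'}$ swaps the factors $x$ and $x'$.
\item The \emph{Potts family} acts on $(\mathbb C^4)^{\otimes s}$, with basis $\mathbb Z_4^s$. It is given by $U_{2i-1}=J_i/2$ and $U_{2i}=2\Delta_i$. Here $J_i$ is the all-ones matrix in factor $i$, and $\Delta_i$ is diagonal with entries $[\sigma_i=\sigma_{i+1}]$.
\end{itemize}
For the spin family, the relations follow from those of the symmetric group and from $\bigwedge^3\mathbb C^2=0$. For the Potts family they follow from $J_i^2=4J_i$ and $\Delta_i^2=\Delta_i$, together with $J_i\Delta_jJ_i=J_i$ and $\Delta_jJ_i\Delta_j=\Delta_j$ for $j\in\{i-1,i\}$.

The trace condition holds as well. In the spin family, $W$ acts trivially on factor $i+1$, so $\tr(WP_{i,i+1})=\frac12\tr(W)$. In the Potts family, a word $W$ in $U_1,\dots,U_{2i-2}$ is diagonal in factor $i$, so $\tr(WJ_i)=\tr(W)$. A word $W$ in $U_1,\dots,U_{2i-1}$ acts trivially on factor $i+1$, so $\tr(W\Delta_i)=\frac14\tr(W)$. By Fact~\ref{fact:TL}, every polynomial in the $U_i$ has the same normalised trace in both families.

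\begin{lemma}\label{lem:four}
Computing $\Psi_4$ reduces to $\Taylor(-1,-1)$.
\end{lemma}
\begin{proof}
Isolated vertices do not change $\Psi_4$, so assume that $V(Y)=[2s]$ with $s\ge2$. We start in the spin family. For each edge $e=xx'$, choose a product $R_e$ of $O(s)$ adjacent swaps $1-U_i$ with $R_eP_{2,3}R_e^{-1}=P_{x,x'}$. We write $R_e^{-1}$ as the reversed product. Since $\sum_\alpha S_x^\alpha S_{x'}^\alpha=2P_{x,x'}-1$, we have
\[
\sum_\alpha S_x^\alpha S_{x'}^\alpha=-4\,R_e\Big(\frac{U_2}2-\frac14\Big)R_e^{-1}.
\]
List the edges of $Y$ as $e_1,\dots,e_m$ in order of colour, and consider the word
\[
(R_{e_1}\ast R_{e_1}^{-1})(R_{e_2}\ast R_{e_2}^{-1})\cdots(R_{e_m}\ast R_{e_m}^{-1}),
\]
which has one slot $\ast$ for each edge. Choose one slot of each colour and fill it with $U_2/2-1/4$. Fill all other slots with $1$. The sum of the traces over all choices is $(-4)^{-k}\Psi_4(Y)$.

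We now evaluate the same sum in the Potts family. There, $1-U_{2i}$ is diagonal with entries $(-1)^{[\sigma_i=\sigma_{i+1}]}$. The letter $1-U_{2i-1}$ acts on factor $i$ as $-\frac12$ times the matrix $\big((-1)^{[\sigma=\sigma']}\big)_{\sigma,\sigma'}$. Finally, $U_2/2-1/4$ is diagonal with entries $[\sigma_1=\sigma_2]-\frac14$.

Draw $s$ concentric circles, and place the letters and slots of the word at successive angles. A letter $1-U_{2i-1}$ is a short edge along circle $i$. A letter $1-U_{2i}$ is a radial edge between circles $i$ and $i+1$. A slot is a marked radial edge of its colour between circles $1$ and $2$. Contract each connected remaining part of a circle to a vertex. We obtain a multigraph $G$ and sets of marked edges $E_1',\dots,E_k'$ whose union is planar.

Writing out the trace as a sum over basis vectors assigns a value in $\mathbb Z_4$ to each vertex of $G$. If the word has $\ell$ letters of the form $1-U_{2i-1}$, the matrix entries above give
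\[
(-4)^{-k}\Psi_4(Y)=4^{-s}\big(-\tfrac12\big)^\ell\,\langle G;E_1',\dots,E_k'\rangle .
\]
Lemma~\ref{lem:marked} computes the right-hand side.
\end{proof}

\subsection{Proof of the Trichotomy}\label{sec:final}
\begin{proof}[Proof of Theorem~\ref{thm:tri}]
The third item is Theorem~\ref{thm:vertigan}. For the first item, $Z_1(G;y)=y^{|E|}$, and the polynomial $Z_2(G;y)$ of a planar multigraph can be computed in polynomial time by the Pfaffian method~\cite{Fisher} and interpolation. Since $b\neq1$, identity~\eqref{eq:FK} yields the Taylor coefficients.

For $(a,b)=(1,1)$, the second item follows from Theorem~\ref{thm:main} and from Lemma~\ref{lem:LC}, applied to each component. At the other special points, hardness follows from Lemmas~\ref{lem:psi}, \ref{lem:three} and~\ref{lem:four}. For the algorithm, write $(b+h)^{[\sigma_u=\sigma_v]}=b^{[\sigma_u=\sigma_v]}+h\,[\sigma_u=\sigma_v]$. This gives
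\[
Z_q(G;b+h)=\sum_{S\subseteq E}h^{|S|}Z_q(G/S;b),
\]
where $G/S$ is the planar multigraph obtained by contracting $S$. Only sets with $|S|\le k$ are needed, and each term is computable in polynomial time by Theorem~\ref{thm:vertigan}.
\end{proof}

\end{document}
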